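\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Tight bounds for online capital investment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online capital investment problem, a manufacturer faces an unknown demand while new machines, each with a price and a cost per unit produced, come on the market over time. The problem was introduced by Azar, Bartal, Feuerstein, Fiat, Leonardi and Ros\'en. For its \emph{convex} case, in which a more efficient machine is never cheaper, they obtained a competitive ratio of $4+2\sqrt2\approx6.83$. The ratio 4 was known to be achievable only when all machines are available from the start.

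In this work we show that the optimal deterministic ratio of the convex case is exactly 4. Our algorithm adapts the \emph{aggressive} strategy of linear search: it invests as much as competitiveness allows, but only in machines that are certain to be optimal at some time, whatever is released later. If the prices are within a factor $C$ of each other, the optimal ratio is $4-(\pi^2+o(1))/\log^2C$, and the same algorithm attains this bound. We also close the two other known gaps for deterministic algorithms, which concern non-convex instances and instances with equal prices.
\end{abstract}

\section{Introduction}

Deciding when to replace equipment is a basic problem of optimization under uncertainty. A better machine pays off only if demand lasts long enough, and only if it is not overtaken by a newer model. The first concern is captured by the ski rental problem. The \emph{online capital investment} problem of Azar {\em et al.}~\cite{azar} captures both.

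The input consists of \emph{rounds}, one for each unit of demand. At the start of a round, finitely many \emph{machines} may be released, and at least one is released in the first round. Machine $m$ has a \emph{price} $c(m)\ge0$ and a \emph{rate} $p(m)\ge0$. In each round the algorithm may buy any released machines, and keeps them forever. It then produces one unit and pays the smallest rate among the machines it owns, so it must buy one in the first round. It knows neither the future releases nor the number of rounds. An algorithm is \emph{$\rho$-competitive} if on every instance its total cost $\ALG$ is at most $\rho\cdot\OPT$, where $\OPT$ is the optimal offline cost. All algorithms in this paper are deterministic.

\begin{definition}
An instance is \emph{convex} if $p(m)<p(m')$ implies $c(m)\ge c(m')$ for all machines $m,m'$. It is \emph{static} if all machines are released in the first round.
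\end{definition}

For convex instances, Azar {\em et al.} gave an algorithm of ratio $4+2\sqrt2$. For static instances, doubling gives the ratio 4~\cite{bejerano,damaschke}. To our knowledge it has remained open whether later releases make the convex problem harder than the static one.

There are two reasons to suspect that they do. First, a static algorithm buys a machine well before that machine becomes optimal, and a later release can make such a purchase worthless. Second, a stream of slightly more expensive and much better machines forces any algorithm to lose a factor 2 before doubling has even begun. We show that neither effect raises the ratio above 4.

\section{Connections between capital investment and linear search}
\label{sec:connection}

In this section we describe the idea that we take from search theory. A strategy for linear search is a sequence of lengths $x_0,x_1,\ldots$ with partial sums $T_k$. Apart from initial conditions, it has the optimal ratio 9 if and only if $T_{k+1}\le4(T_k-T_{k-1})$ for all $k$. Angelopoulos, D\"urr and Jin~\cite{adj} studied the \emph{aggressive} strategy, which makes all these inequalities tight. They showed that among optimal strategies it discovers the line most efficiently. The same strategy maximizes the distance that can be reached with a given ratio~\cite{hipke,jaillet}.

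The same inequalities govern capital investment. Suppose that prices are dense and that rates fall steeply with the price. An algorithm that owns a machine of price $X_k$ must buy again by the time the optimal cost exceeds $X_k$. Its total expenses $S_k$ therefore satisfy, roughly, $S_{k+1}\le\rho X_k=\rho(S_k-S_{k-1})$. The factor 2 mentioned above appears as the initial condition $S_1\le\rho S_0/2$.

For $\rho=4\cos^2\theta$ with $0<\theta<\pi/2$, the \emph{aggressive sequence} of this system is
\[
\bar S_k=2(2\cos\theta)^k\cos(k\theta).
\]
The identity $\cos((k+1)\theta)=2\cos\theta\cos(k\theta)-\cos((k-1)\theta)$ gives
\begin{equation}\label{eq:rec}
\bar S_0=2,\qquad \bar S_1=\rho,\qquad \bar S_{k+1}=\rho(\bar S_k-\bar S_{k-1})\quad\text{for }k\ge1.
\end{equation}
As in linear search, the aggressive sequence dominates all other solutions.

\begin{lemma}\label{lem:reach}
Let $\rho=4\cos^2\theta$ with $0<\theta<\pi/2$. Suppose that $0<S_0<S_1<\dots<S_q$ satisfy $S_1\le\rho S_0/2$ and $S_{k+1}\le\rho(S_k-S_{k-1})$ for $1\le k<q$. Then $S_q\le2^{\pi/(2\theta)}S_0$.
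\end{lemma}
\begin{proof}
We claim that $\bar S_k/\bar S_{k-1}\ge S_k/S_{k-1}>1$ for $1\le k\le q$. This holds for $k=1$. If it holds for some $k<q$, then
\[
\bar S_{k+1}/\bar S_k=\rho(1-\bar S_{k-1}/\bar S_k)\ge\rho(1-S_{k-1}/S_k)\ge S_{k+1}/S_k.
\]
Hence $\bar S_0,\dots,\bar S_q$ are all positive, which forces $q\theta<\pi/2$. Moreover, $S_q/S_0\le\bar S_q/\bar S_0\le2^q$.
\end{proof}

\paragraph*{Contribution}
Let $C$ be the ratio of the largest price to the smallest, let $P$ be the corresponding ratio for rates, and let $M$ be the number of machines. Logarithms are in base 2.

We start, in Section~\ref{sec:general}, with general instances. Azar {\em et al.} proved the bounds
\begin{gather*}
O(\min\{1+\log C,\ 1+\log\log P,\ 1+\log M\}),\\
\Omega\Bigl(\min\Bigl\{\log C,\ \frac{\log\log P}{\log\log\log P},\ \frac{\log M}{\log\log M}\Bigr\}\Bigr).
\end{gather*}
We show that their upper bound is tight in all three parameters.

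Section~\ref{sec:convex} contains our main result, a 4-competitive algorithm for all convex instances, which is optimal. We then show that the optimal ratio for convex instances with price ratio at most $C$ is $4-(\pi^2+o(1))/\log^2C$. Last, we show that the optimal ratio for equal prices is 2. It was previously known to lie between $1.618$ and 2~\cite{damaschke}.

The main difficulty is that an aggressive algorithm must rely on a forecast of the optimal solution, which later releases may invalidate. We show that convexity makes an initial part of the forecast immune to all releases. We also show that whenever this part ends before the algorithm's budget does, the purchase pays for itself.

\paragraph*{Related work}
The static case is a form of \emph{multislope ski rental}. Besides the upper bound of 4, Damaschke~\cite{damaschke} proved a lower bound of $3.618$ for it. Lotker, Patt-Shamir and Rawitz~\cite{lotker} gave a randomized $e$-competitive algorithm. A recent preprint~\cite{multislope} uses \emph{online bidding}~\cite{bidding} to show that the deterministic ratio of multislope ski rental tends to 4 with the number of slopes. We therefore do not claim the lower bound of 4 as new, although we prove a sharper form of it.

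Buying the machine that will be optimal at a later horizon is the idea behind the static algorithms. Our description of the offline optimum is a recurrence in the style of Wagner and Whitin~\cite{ww}. Lemma~\ref{lem:cheap} adapts the odd/even argument for TCP acknowledgment of Dooly, Goldman and Scott~\cite{dooly}. Section~\ref{sec:general} embeds Meyerson's parking permit problem~\cite{meyerson} in capital investment. It uses a hierarchy of constant degree, as Naor, Umboh and Williamson~\cite{nuw} did to remove a similar doubly logarithmic gap for tree augmentation.

\paragraph*{Preliminaries}
We prove the lower bounds in the round model and describe the algorithm in continuous time. Round $i$ corresponds to the interval $[i-1,i)$, and a machine $m$ released in that round has \emph{release time} $a(m)=i-1$. Rates are paid per unit of time. An offline solution may as well buy machines at their release times, so the optimum is unchanged. A continuous-time algorithm yields an algorithm for rounds of no greater cost: in round $i$, simulate $[i-1,i)$ and buy at once whatever the simulation buys. Hence all our bounds hold in both models.

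Let $\OPT(t)$ be the optimal cost for the interval $[0,t)$, with $\OPT(0)=0$. For $t\ge a(m)$ and $t\ge0$ respectively, define
\[
L_m(t)=\OPT(a(m))+c(m)+p(m)(t-a(m)),\qquad F(t)=\min_{m:\,a(m)\le t}L_m(t).
\]
The line $L_m$ can be computed as soon as $m$ is released. The \emph{leader} at time $t$ is the machine that attains $F(t)$. Ties are broken by smaller rate, and then by a fixed order consistent with the release times. The leader is piecewise constant and right-continuous in $t$.

\begin{lemma}\label{lem:leader}
The following hold.
\begin{enumerate}
\item $F(t)=\OPT(t)$ for $t>0$. The function $F$ is continuous and nondecreasing, and its right derivative is the rate of the leader.
\item Whenever the leader changes, its rate strictly decreases.
\item If $m$ is the leader at time $t$, then $F(t)\ge c(m)$. If also $a(m)>s\ge0$, then $F(t)\ge F(s)+c(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
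Serving $[0,a(m))$ optimally and then buying $m$ costs at most $L_m(t)$, so $\OPT(t)\le F(t)$. Conversely, take an optimal solution for $[0,t)$ that buys machines at their release times, and let $m$ be its machine of least rate. The other machines serve $[0,a(m))$, so the solution costs at least $L_m(t)$. A line released at time $a>0$ starts at or above $\OPT(a)$, so releases cause no jump in $F$. This proves~(1).

Suppose that $m'$ replaces $m$ as leader at time $t$. By continuity $m$ still attains $F(t)$, so $p(m')\le p(m)$. If the rates were equal, the two lines would coincide and $m'$ would precede $m$ in the fixed order. Then $m$ could not have been the leader before $t$. This proves~(2).

Finally, (3) follows from $F(t)=L_m(t)\ge\OPT(a(m))+c(m)$ and~(1).
\end{proof}

\section{The competitive ratio of general instances}
\label{sec:general}

We first determine what can be achieved without convexity.

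\begin{theorem}\label{thm:general}
For every $n\ge1$ and every algorithm, there is an instance with $C\le2^n$, $M\le4^{n+1}$ and $\log\log P\le4n$ on which $\ALG\ge\frac n{10}\OPT$.
\end{theorem}
\begin{proof}
Let $\delta=4^{-n}$, and consider \emph{slots} $1,\dots,4^n$. For $0\le j\le n$, partition the slots into consecutive \emph{blocks} of \emph{level} $j$, each of size $4^j$. A block of level $j\ge1$ has four \emph{children} of level $j-1$. With each block $I$ of level $j$ we associate a machine of price $2^j$ and rate $\delta^{\max I}$. The bounds on $C$ and $M$ are immediate, and $\log P\le2n4^n$.

The adversary considers the slots in order. It skips slot $i$ if the algorithm already owns a machine whose block contains $i$. Otherwise the slot is \emph{active}. The adversary then releases all unreleased machines whose blocks start at or before $i$, and issues $\delta^{-(i-1)}$ rounds.

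Call a block \emph{touched} if it contains an active slot. Let $N_j$ be the number of touched blocks of level $j$, and let $u_j=2^jN_j$. An offline solution can buy the machines of all touched blocks of level $j$, and then pay at most $\delta$ per active slot. Therefore
\begin{equation}\label{eq:optgen}
\OPT\le u_j+1\le2u_j\qquad\text{for every }j.
\end{equation}
In an active slot $i$, the algorithm either buys a machine or pays at least $\delta^{i-1}$ in every round. Either way it pays at least 1, so $u_0\le\ALG$.

Let $x_l$ be the number of machines of level $l$ that the algorithm buys. Let $K_j$ be the number of touched blocks of level $j$ that have an untouched child. We claim that $K_j\le\sum_{l\ge j}x_l$. Let $I$ be such a block, and let $i$ be the first slot of an untouched child. Slot $i$ was skipped because of a machine bought in an earlier active slot $i'$. The block $J$ of that machine contains both $i'$ and $i$, so it strictly contains the child. Hence $J\supseteq I$, and $J$ has level at least $j$. Moreover $i'\in I$, since otherwise all of $I$ would have been skipped. Distinct blocks $I$ of level $j$ thus yield distinct purchases, which proves the claim.

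Since $N_{j-1}\ge4(N_j-K_j)$, we have $2u_j\le u_{j-1}+2^{j+1}K_j$. Summing over $j=1,\dots,n$ gives
\[
\sum_{j=1}^nu_j\le u_0+\sum_{j=1}^n2^{j+1}K_j\le u_0+4\sum_l2^lx_l\le5\,\ALG.
\]
Together with~\eqref{eq:optgen}, this yields $n\cdot\OPT\le10\,\ALG$.
\end{proof}

Combining Theorem~\ref{thm:general} with the upper bound of~\cite{azar} quoted in Section~\ref{sec:connection}, we obtain the following.

\begin{corollary}
For given upper bounds $C,P,M\ge4$ on the three parameters, the optimal competitive ratio is $\Theta(\min\{\log C,\ \log\log P,\ \log M\})$.
\end{corollary}

The construction keeps releasing cheap machines that are better than earlier expensive ones. This is exactly what convexity forbids.

\section{The competitive ratio of convex instances}
\label{sec:convex}

From now on all instances are convex. We define an algorithm ${\tt aggressive}(\rho)$, for a parameter $\rho\ge1$. It acts only at \emph{decision times}. These are time 0 and every time at which the leader has a smaller rate than all the machines that the algorithm owns. At a decision time $s$, let $A(s)$ be the cost paid so far, and define the \emph{surplus}
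\[
\sigma(s)=\rho F(s)-A(s).
\]
The surplus is the most that can be spent at time $s$ without violating $\rho$-competitiveness.

The algorithm computes the \emph{forecast}
\[
\hat F(t)=\min_{m:\,a(m)\le s}L_m(t)\qquad\text{for }t\ge s,
\]
which is how $F$ would evolve if nothing more were released. Let $m_0,m_1,\dots,m_r$ be the successive leaders of the forecast, and let $s=t_0<t_1<\dots<t_r$ be the times at which they take the lead. The algorithm buys $m_j$, where $j$ is the smallest index such that $j=r$ or one of the following holds:
\begin{enumerate}
\item[(a)] $\hat F(t_{j+1})\ge F(s)+c(m_j)$;
\item[(b)] $c(m_{j+1})>\sigma(s)$.
\end{enumerate}
In words, the algorithm moves along the forecast as far as its surplus allows, which is condition~(b). It stops earlier only if the optimal cost is about to grow by the full price of the current candidate, which is condition~(a).

The next lemma is the place where convexity is essential. A machine released after $s$ starts a full price above $F(s)$. To overtake $m_i$ it needs a smaller rate, so its price is at least $c(m_i)$. As long as (a) fails, the optimal cost does not grow enough for this to happen.

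\begin{lemma}\label{lem:forecast}
Suppose that the algorithm buys $m_j$ at the decision time $s$. Then no machine released after $s$ is the leader at any time in $[s,t_j]$. In particular, $m_j$ is the leader at time $t_j$.
\end{lemma}
\begin{proof}
Whenever the leader is a machine released by time $s$, it coincides with the leader of the forecast. Suppose that $t\in(s,t_j]$ is the first time at which the leader is a machine $m$ with $a(m)>s$. Choose $i<j$ with $t\in(t_i,t_{i+1}]$. The leader just before $t$ is $m_i$. By Lemma~\ref{lem:leader} we have $p(m)<p(m_i)$, so convexity gives $c(m)\ge c(m_i)$. Since (a) fails for the index $i$,
\[
F(t)\le\hat F(t)\le\hat F(t_{i+1})<F(s)+c(m_i)\le F(s)+c(m).
\]
This contradicts Lemma~\ref{lem:leader}(3).
\end{proof}

We call the time between two consecutive decisions a \emph{period}. Every decision buys a strictly better machine, so there are finitely many periods. The following lemma bounds the cost of one period.

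\begin{lemma}\label{lem:period}
Let $s$ be a decision time with $\sigma(s)\ge F(s)$. Let $s'$ be the next decision time, with $s'=\infty$ if there is none. At every time $t\in[s,s')$ the cost of the algorithm is at most $\rho F(t)$. If $s'<\infty$, then the period is of at least one of the following types.
\begin{description}
\item[Type 1:] $A(s')-A(s)\le2(F(s')-F(s))$.
\item[Type 2:] $A(s')-A(s)\le F(s')$, and some machine has a price in $(\sigma(s),F(s')]$.
\end{description}
\end{lemma}
\begin{proof}
Let $m_j$ be the machine bought at time $s$. If $j=0$, then $c(m_j)\le F(s)\le\sigma(s)$. If $j\ge1$, then $c(m_j)\le\sigma(s)$, because (b) fails for the index $j-1$. So the cost just after the purchase is at most $\rho F(s)$.

Throughout $[s,s')$ the rate of the leader is at least $p(m_j)$. By Lemma~\ref{lem:leader}(1),
\begin{equation}\label{eq:prod}
p(m_j)(t-s)\le F(t)-F(s)\qquad\text{for }s\le t\le s'.
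\end{equation}
This proves the first statement.

Now let $s'<\infty$, so that $A(s')-A(s)=c(m_j)+p(m_j)(s'-s)$. By Lemma~\ref{lem:forecast} and Lemma~\ref{lem:leader}(2), $m_j$ is the leader throughout $[t_j,s')$. At time $s'$ it is replaced by a machine $m'$ of smaller rate. Since $a(m_j)\le s$, continuity gives
\begin{equation}\label{eq:line}
A(s')-A(s)\le L_{m_j}(s')=F(s').
\end{equation}

Suppose first that $a(m')>s$. By Lemma~\ref{lem:leader}(3) and convexity,
\[
F(s')-F(s)\ge c(m')\ge c(m_j).
\]
Together with~\eqref{eq:prod}, this shows that the period is of type 1.

Suppose next that $a(m')\le s$. Then the forecast is correct on all of $[s,s']$. Hence $j<r$, $s'=t_{j+1}$, $m'=m_{j+1}$ and $F(s')=\hat F(t_{j+1})$. If (a) holds for $j$, then again $F(s')-F(s)\ge c(m_j)$, and the period is of type 1. Otherwise (b) holds, so $\sigma(s)<c(m')\le F(s')$. By~\eqref{eq:line}, the period is then of type 2.
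\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:four}
The algorithm ${\tt aggressive}(4)$ is $4$-competitive on convex instances.
\end{theorem}
\begin{proof}
We show by induction that $A(s)\le2F(s)$ at every decision time $s$. This gives $\sigma(s)\ge2F(s)$, so the theorem follows from Lemma~\ref{lem:period} and Lemma~\ref{lem:leader}(1).

Initially $A(0)=0$. A period of type 1 clearly preserves the inequality. After a period of type 2 we have $F(s')>\sigma(s)\ge2F(s)$, and hence
\[
A(s')\le A(s)+F(s')\le2F(s)+F(s')\le2F(s').\qedhere
\]
\end{proof}

For $\rho<4$, every period of type 2 may erode the surplus. However, such a period requires a machine that the algorithm cannot afford, so bounded prices allow only a few of them. The aggressive sequence tells us how many the algorithm can survive.

\begin{theorem}\label{thm:upperC}
Let $n\ge1$, $\theta=\pi/(2n+6)$ and $\rho=4\cos^2\theta$. Then ${\tt aggressive}(\rho)$ is $\rho$-competitive on convex instances with $C\le2^n/(n+3)$.
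\end{theorem}
\begin{proof}
Scale the costs so that all prices lie in $[1,C]$. For $0\le k\le n$, define
\[
\bar X_k=\frac{\bar S_{k+1}}\rho=\frac{(2\cos\theta)^k\sin((n+2-k)\theta)}{\cos\theta},\qquad
\lambda_k=\frac{\bar S_k}{\bar X_k}=\frac{2\cos\theta\cos(k\theta)}{\cos((k+1)\theta)}.
\]
Then $\bar X_0=1$. Also $\lambda_k\ge2$, since $0<\cos((k+1)\theta)\le\cos\theta\cos(k\theta)$. For $k<n$, the recurrence~\eqref{eq:rec} gives $\bar X_{k+1}=\bar S_{k+1}-\bar S_k$, and therefore
\begin{equation}\label{eq:growth}
\rho-\lambda_k=\frac{\bar X_{k+1}}{\bar X_k}=2\cos\theta\,\frac{\sin((n+1-k)\theta)}{\sin((n+2-k)\theta)}\ge\frac43\cos\theta\ge1.
\end{equation}
Here we used that $\sin(x)/x$ decreases on $(0,\pi/2]$ and that $\theta\le\pi/8$. Moreover, $\cos^n\theta\ge1-n\theta^2/2\ge1/2$ and $\sin\theta\ge2\theta/\pi$, so
\[
\bar X_n=2(2\cos\theta)^n\sin\theta\ge\frac{2^n}{n+3}\ge C.
\]

We claim that for every decision time $s$ there is an index $k<n$ such that
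\[
F(s)\ge\bar X_k\qquad\text{and}\qquad A(s)\le\lambda_kF(s).
\]
By~\eqref{eq:growth}, this implies $\sigma(s)\ge(\bar X_{k+1}/\bar X_k)F(s)\ge F(s)$. So the theorem follows from the claim and Lemma~\ref{lem:period}.

The claim holds at time 0 with $k=0$. A period of type 1 preserves it with the same $k$, because $\lambda_k\ge2$. In a period of type 2, some price exceeds $\sigma(s)\ge\bar X_{k+1}$. Since $\bar X_n\ge C$, this forces $k+1<n$. Furthermore,
\[
F(s')>\sigma(s)\ge\frac{\bar X_{k+1}}{\bar X_k}F(s)\ge\bar X_{k+1},
\]
and hence
\[
A(s')\le\lambda_kF(s)+F(s')\le\Bigl(\frac{\bar S_k}{\bar X_{k+1}}+1\Bigr)F(s')=\lambda_{k+1}F(s').
\]
Thus the claim holds at $s'$ with the index $k+1$.
\end{proof}

We now turn to lower bounds, and first show that the factor 2 in periods of type 1 cannot be avoided. For $\delta\in(0,1)$, let the \emph{$i$-th cheap machine} have price 1 and rate $\delta^i$. In the \emph{cheap game}, the adversary releases the first cheap machine in round 1. It releases the $(i+1)$-th in the round after the algorithm buys the $i$-th. Recall that $\OPT(\tau)$ is the optimal cost of the first $\tau$ rounds.

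\begin{lemma}\label{lem:cheap}
Suppose that before round $\tau$ of the cheap game the algorithm has bought the first $n\ge1$ cheap machines and no others, and has paid $A$ in total. Then $\OPT(\tau)\le(1+\delta)(A+2)/2$.
\end{lemma}
\begin{proof}
Let $1=\tau_1<\dots<\tau_n$ be the rounds of these purchases, and let $\tau_{n+1}=\tau$. Put $z_i=(\tau_{i+1}-\tau_i)\delta^i$, so that $A\ge n+\sum_{i=1}^nz_i$.

Consider two offline solutions that both buy the first machine. Among the machines $2,\dots,n+1$, one solution buys the odd ones and the other buys the even ones, each upon release. In rounds $\tau_i+1,\dots,\tau_{i+1}$, one of them owns machine $i$ and the other owns machine $i+1$. Their costs therefore add up to at most
\[
(n+2)+2\delta+(1+\delta)\sum_{i=1}^nz_i\le(1+\delta)(A+2).\qedhere
\]
\end{proof}

The next theorem shows that Theorem~\ref{thm:upperC} is tight up to lower-order terms. The adversary uses the cheap game to impose the initial condition of Lemma~\ref{lem:reach}, and a static family of expensive machines to impose its recurrence.

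\begin{theorem}\label{thm:lowerC}
If an algorithm is $\rho$-competitive on convex instances with price ratio at most $C$, then $\rho\ge4-(\pi^2+o(1))/\log^2C$, as $C\to\infty$.
\end{theorem}
\begin{proof}
We may assume that $\rho\le4$ and that $C$ is large. Let $N=\lceil\log^3C\rceil$, $Y=\lfloor C\rfloor$ and $\delta=1/(40C)$. In round 1, for each integer $y\in[N,Y]$, the adversary releases an \emph{expensive} machine of price $y$ and rate $\delta^{5N+1+y}$. It also plays the cheap game, with at most $5N+1$ machines, until the algorithm buys an expensive machine. The instance is convex. It ends when the algorithm buys the machine of price $Y$. The algorithm does not know when the input ends, so it must be $\rho$-competitive after every round.

Suppose that the expensive machine of price $y$ is better than everything the algorithm owns before round $\tau$. Let $W$ be the algorithm's production cost before that round. Buying this machine in round 1 shows that $\OPT(\tau)\le y+\delta W+\delta$. Competitiveness gives $W\le4(C+\delta W+\delta)$, so $W\le5C$. Hence
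\begin{equation}\label{eq:cap}
\OPT(\tau)\le y+1.
\end{equation}
Since all rates are positive, the bound on $W$ also shows that the instance does end.

Let $X_1<\dots<X_q=Y$ be the successive prices of the best expensive machine that the algorithm owns at the end of a round. Let $S_0$ be its cost before the round in which it buys $X_1$, and let $S_k=S_{k-1}+X_k$. That round is not the first, because $\OPT(1)\le1+\delta<N/4$. By~\eqref{eq:cap} with $y=N$, we have $S_0\le4(N+1)\le5N$. In particular, the adversary does not run out of cheap machines.

We apply Lemma~\ref{lem:cheap} to the round in which $X_1$ is bought, and~\eqref{eq:cap} with $y=X_k+1$ to the round in which $X_{k+1}$ is bought. Since $\delta(S_0+2)\le1$, we obtain
\[
S_1\le\rho\,\frac{S_0+3}2,\qquad S_{k+1}\le\rho(X_k+2)\quad\text{for }1\le k<q.
\]
The first inequality implies $S_0\ge X_1-6\ge N/2$. With $\rho'=\rho(1+6/N)$, it follows that
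\[
S_1\le\rho'S_0/2,\qquad S_{k+1}\le\rho'(S_k-S_{k-1})\quad\text{for }1\le k<q.
\]

Note that $\rho\ge\rho'-24/N$, so we are done if $\rho'\ge4$. Otherwise write $\rho'=4\cos^2\theta$ with $0<\theta<\pi/2$. Lemma~\ref{lem:reach} gives $Y\le S_q\le5N\cdot2^{\pi/(2\theta)}$. Therefore
\[
\rho\ge4-4\theta^2-\frac{24}N\ge4-\frac{\pi^2}{\log^2(Y/(5N))}-\frac{24}N=4-\frac{\pi^2+o(1)}{\log^2C}.\qedhere
\]
\end{proof}

\begin{corollary}
The optimal competitive ratio of convex capital investment is $4$. For price ratio at most $C$, it is $4-(\pi^2+o(1))/\log^2C$.
\end{corollary}
\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lowerC}. The upper bounds follow from Theorem~\ref{thm:four} and from Theorem~\ref{thm:upperC} with $n=\log C+O(\log\log C)$.
\end{proof}

We end with the case of equal prices, for which Damaschke~\cite{damaschke} gave a 2-competitive algorithm. The cheap game shows that his algorithm is optimal.

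\begin{theorem}
No algorithm is $\rho$-competitive with $\rho<2$ on instances in which all machines have the same price.
\end{theorem}
\begin{proof}
Choose $\delta<1/2$ such that $\rho(1+\delta)<2$, and play the cheap game. If the algorithm stops buying new machines, then the ratio of its cost to the optimal cost tends to $1/\delta>2$. Otherwise Lemma~\ref{lem:cheap} applies for every $n$. Competitiveness then gives $A\le\rho(1+\delta)(A+2)/2$ with $A\ge n$, which fails for large $n$.
\end{proof}

\end{document}
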